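\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\HH{\mathbb{H}}
\def\PP{\mathcal{P}}
\def\dd{\partial}
\def\nt{\nabla_{\!\theta}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}

\title{Unique continuation of symmetry for magnetohydrostatic
equilibria with magnetic shear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Smooth magnetohydrostatic equilibria, or steady Euler flows, can have nested
invariant tori without having any continuous symmetry. An equilibrium can even be
axisymmetric inside one of these tori and lose its symmetry just outside. In the
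known example the rotational transform is constant near the transition. Rudolph
(arXiv:2612.38852, Open Problem 3) asked whether symmetry can break in this way
across a torus with nonzero magnetic shear.

We prove that it cannot. In a smooth sheared equilibrium, axisymmetry on any open
set implies axisymmetry everywhere, whatever the pressure profile. It is enough
that a single torus with irrational transform, which may be the wall, be a surface
of revolution with an axisymmetric field strength. These statements follow from a
uniqueness theorem for the Cauchy problem posed on an invariant torus, which is a
characteristic surface of the equations. Examples in a periodic cylinder show that
continuation can fail at a simple zero of the shear, and that it can fail with
nonzero shear in every class of finite differentiability.
\end{abstract}

\section{Introduction}

A plasma at rest, with magnetic field $B$ and scalar pressure $p$, obeys
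\begin{equation}\label{mhs}
J\times B=\nabla p,\qquad J=\curl B,\qquad \dive B=0 .
\end{equation}
These are also the steady incompressible Euler equations, with velocity $B$ and
Bernoulli function $-p$. The solutions relevant to confinement have field lines
lying on nested tori, called flux surfaces. The mean slope of the field lines on a
torus is its rotational transform $\iota$, and the derivative of $\iota$ across the
tori is the magnetic shear. Grad \cite{Grad} expected such solutions to be
exceptional in the absence of symmetry. His conjecture, in the form stated in
Ref.~\cite{CDG}, has recently been disproved by G\'omez-Serrano, Liehr and Taylor
\cite{GLT} and by Landreman \cite{Lan}; see also \cite{EPP}. Since symmetric and
nonsymmetric equilibria both exist, one may ask whether a single equilibrium can be
symmetric in one part and nonsymmetric in another.

For an elliptic system, such as $\curl B=0$, $\dive B=0$, unique continuation rules
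this out. System \eqref{mhs} is not elliptic. Every surface tangent to $B$ is
characteristic, and these are the surfaces that have to be crossed. Nor are smooth
solutions analytic, since the pressure and current profiles are free smooth
functions.

The available continuation results for this question need additional structure. In
their proofs that quasisymmetric equilibria are axisymmetric, Zhang
\cite[Theorem C]{Zha}, Li \cite{Li} and Rudolph \cite{Rud} propagate a rotational
symmetry across flux surfaces under the assumption that the equilibrium is
quasisymmetric on both sides. Refs.~\cite{Li,Rud} use for this purpose the
analyticity of field lines, the steady case of the analyticity of fluid
trajectories \cite{Ser,Shn}. Without quasisymmetry, continuation may fail.
Theorem~3 of Ref.~\cite{Rud} gives a smooth equilibrium with nested surfaces $S_s$
that is axisymmetric for $s\le s_1$ and not beyond. In that example $\iota$ is
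constant and rational near $s_1$. This led Rudolph to ask \cite[Open Problem 3]{Rud}:
\begin{quote}
If a smooth equilibrium with nested flux surfaces is axisymmetric for $s\le s_1$,
and $\iota'(s_1)\neq0$, must it be axisymmetric in a neighbourhood of $S_{s_1}$?
\end{quote}
He reports a positive answer when the pressure is constant for $s>s_1$.

We answer this question positively in general, and we weaken its hypothesis to
data on a single torus. The difficulty is that the current is recovered from the
field by inverting $B\cdot\nabla$, an operator that is resonant on a dense set of
tori when there is shear. Our proof uses the shear to control this inverse. After a
Fourier transformation across the tori, $B\cdot\nabla$ becomes a transport in the
radial frequency, as in the ballooning representation \cite{CHT}. Hardy's
inequality then bounds a tangential derivative of $f$ by one derivative of
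$B\cdot\nabla f$, with a constant of order $1/N$ in Sobolev spaces of order $N$.
This is an elementary form of the high-regularity estimates at radial points
\cite{Vas}. We rewrite \eqref{mhs} as a closed system to which this inequality
applies with no loss of derivatives. The parameter trick \cite{Ang}, in the
localized form of Refs.~\cite{EPS,CE}, then yields analyticity along the tori; for
planar steady flows the corresponding fact is due to Nadirashvili \cite{Nad}.
Finally we prove an estimate of Calder\'on--Carleman type \cite{Cal} whose error
term is confined to high tangential frequencies, where analyticity makes it
exponentially small. The use of partial analyticity to discard such frequencies
goes back to Tataru \cite{Tat}.

Sec.~\ref{s:results} contains the definitions (Sec.~\ref{ss:def}) and the results
(Sec.~\ref{ss:thm}). Sec.~\ref{s:proof} contains the proofs. We derive the closed
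system in Sec.~\ref{ss:system} and the linear estimates in Sec.~\ref{ss:est}, prove
analyticity in Sec.~\ref{ss:anal} and local uniqueness in Sec.~\ref{ss:uniq}, and
conclude in Sec.~\ref{ss:end}. The counterexamples are built in
Sec.~\ref{ss:ex}. Sec.~\ref{s:concl} lists some questions that remain.

\section{Symmetry and uniqueness for sheared equilibria}\label{s:results}

\subsection{Notation and geometric framework}\label{ss:def}

Let $M$ be $\R^3$, or its quotient by a discrete group of translations. Smooth means
$C^\infty$. A function is \emph{flat} on a surface if it vanishes there with all its
derivatives. Indices $a,b$ take the values $1,2$ and are summed when repeated, and
$\T^2=(\R/2\pi\Z)^2$.

\begin{definition}
An \emph{equilibrium with nested surfaces} consists of a region $\Omega\subset M$,
which is the image of a smooth embedding of $I\times\T^2$ for an interval $I$, and a
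smooth solution of \eqref{mhs} on $\Omega$ with $B\neq0$ and $B\cdot\nabla s=0$
everywhere. Here $s:\Omega\to I$ is the first coordinate. Its level sets $S_s$ are
the flux surfaces. We call $S_s$ a \emph{boundary} surface if $s\in I$ is an endpoint
of $I$, and an \emph{interior} surface otherwise.
\end{definition}

The main example is a solid torus with its magnetic axis removed. Put
$T=\nabla s/|\nabla s|^2$, and let $\beta$ and $\gamma$ be the restrictions to $S_s$
of the one-forms $B\cdot dx$ and $(B\times T)\cdot dx$. The flux form of $B$ is
$ds\wedge\gamma$. Thus $\gamma$ is closed on $S_s$, has no zeros, and annihilates
$B$. Fix a basis $\Gamma_1,\Gamma_2$ of cycles, carried by continuity to all the
surfaces, and set
\[
b_a(s)=\frac1{2\pi}\oint_{\Gamma_a}\gamma,\qquad \iota=-b_1/b_2\in\R\cup\{\infty\}.
\]
A surface is \emph{irrational} if $\iota$ is irrational on it. Every field line on
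such a surface is dense in it.

\begin{definition}
The equilibrium is \emph{sheared} if $b_1b_2'-b_2b_1'\ne0$ on $I$. Where $\iota$ is
finite, this means $\iota'\neq0$.
\end{definition}

In a sheared equilibrium the irrational surfaces are dense, so $B\cdot\nabla p=0$
gives $p=p(s)$. The current is tangent to each $S_s$. Indeed $J\cdot\nabla p=0$, and
$J$ is parallel to $B$ where $p'=0$. Hence $\beta$ is closed on $S_s$, and we put
$c_a(s)=\frac1{2\pi}\oint_{\Gamma_a}\beta$. The functions $p,b_a,c_a$, which record
the pressure, the fluxes and the currents, are the \emph{profiles}. If two equilibria
share a flux surface, we compare their profiles using the same cycles on that surface.

A Killing field $K$ of $M$ is a symmetry if $[K,B]=0$. In $\R^3$, a nonzero Killing
field tangent to a compact surface generates the rotations about a line. A symmetry
of this kind is an axisymmetry.

\subsection{Main theorems}\label{ss:thm}

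\begin{theorem}\label{t:sym}
Let $S$ be a flux surface of a sheared equilibrium, and let $K$ be a Killing field
of $M$ tangent to $S$. Assume that either
\begin{itemize}
\item[(a)] $[K,B]$ is flat on $S$, or
\item[(b)] $S$ is irrational and $K\cdot\nabla|B|=0$ on $S$.
\end{itemize}
If $S$ is a boundary surface, assume also that $K$ is not everywhere parallel to $B$
on $S$. Then $K$ is tangent to every flux surface and $[K,B]=0$ throughout $\Omega$.
\end{theorem}

For interior surfaces this is a consequence of the following uniqueness theorem.

\begin{theorem}\label{t:cauchy}
Let $(B,p,s)$ and $(\tilde B,\tilde p,\tilde s)$ be sheared equilibria with the same
interval $I$, a common interior flux surface $S=S_{s_0}=\tilde S_{s_0}$, and the same
profiles. Assume that either
\begin{itemize}
\item[(a)] $B-\tilde B$ is flat on $S$, or
\item[(b)] $S$ is irrational and $B=\tilde B$ on $S$.
\end{itemize}
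Then $\Omega=\tilde\Omega$, $s=\tilde s$ and $B=\tilde B$.
\end{theorem}

\begin{corollary}\label{c:main}
Consider a sheared equilibrium in $\R^3$.
\begin{itemize}
\item[(i)] If a nonzero Killing field $K$ satisfies $[K,B]=0$ on a nonempty open
subset of $\Omega$, then the whole equilibrium is axisymmetric, with generator $K$.
\item[(ii)] If one irrational flux surface, interior or boundary, is a surface of
revolution on which $|B|$ is axisymmetric, then the whole equilibrium is axisymmetric.
\item[(iii)] Let a Euclidean isometry $R$ preserve an interior irrational flux
surface, on which $R_*B=\epsilon B$ with $\epsilon=\pm1$. Then $R$ preserves all flux
surfaces and $R_*B=\epsilon B$ on $\Omega$.
\end{itemize}
\end{corollary}

\begin{remark}
Part (i), applied to a neighbourhood of $S_{s_1}$ in which $\iota'\ne0$, answers
Open Problem~3 of Ref.~\cite{Rud}. Part (iii) covers field periods and stellarator
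symmetry. Nothing is assumed about stability or about $p'$, which may vanish on
intervals or to infinite order. Near a compact level of $p$ on which $\nabla p\neq0$,
the existence of nested surfaces is automatic.
\end{remark}

The hypotheses of shear and smoothness in Theorem~\ref{t:sym} are both needed.

\begin{theorem}\label{t:ex}
Let $M=\R^2\times(\R/2\pi\Z)$, and let $K$ generate the rotations about the third
axis. There are equilibria with nested surfaces and $p'\ne0$ for which $[K,B]$
vanishes on $\{s\le0\}$ but on no neighbourhood of the interior surface $S_0$. They
can be chosen in either of the following ways:
\begin{itemize}
\item[(i)] of class $C^\infty$, with $\iota(0)=1$, $\iota'(0)=0$ and $\iota''(0)\ne0$;
\item[(ii)] sheared, with $B$ and $s$ of class $C^j$ instead of $C^\infty$, for any
given integer $j\ge3$.
\end{itemize}
\end{theorem}

\section{Proofs of the theorems}\label{s:proof}

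\subsection{Construction of a closed system in flux coordinates}\label{ss:system}

We recall the coordinates of Boozer \cite{Boo}. Since $\beta(B)>0$ and $\gamma(B)=0$,
the form $\beta\wedge\gamma$ has no zeros, and the period matrix of $(\beta,\gamma)$
is invertible. The relations
\[
\beta=c_a(s)\,d\theta^a,\qquad \gamma=b_a(s)\,d\theta^a
\]
define a local diffeomorphism $\theta:S_s\to\T^2$. It is an isomorphism on homology,
hence a diffeomorphism. We obtain a smooth chart $X:I\times\T^2\to\Omega$, unique up
to an $s$-dependent translation of $\theta$. In this chart
\[
T=\dd_s+V^a\dd_a,\qquad B\cdot dx=c_a\,d\theta^a+q\,ds,\qquad q=-c_aV^a .
\]
Write $\langle\cdot\rangle$ for the mean over $\theta$. Replacing $X$ by
$X(s,\theta+\eta(s))$ replaces $V^a$ by $V^a(s,\theta+\eta(s))-(\eta^a)'(s)$. We can
therefore require $\langle V^a\rangle=0$. Such a \emph{normalized chart} is determined
by its values on one surface.

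These notions are unaffected by a relabelling of the surfaces or a change of the
basis of cycles. Until the end of Sec.~\ref{ss:uniq} we work near one surface $S_0$.
By the shear hypothesis, we may choose the label and the basis so that
\begin{equation}\label{D}
\iota(s)=\iota_0+s,\qquad \omega(s)=(1,\iota_0+s),\qquad
D=\omega^a\dd_a=\dd_1+(\iota_0+s)\dd_2 ,
\end{equation}
with $s>0$ on any prescribed side of $S_0$.

Put $X_a=\dd_aX$, $q_a=\dd_aq$ and $m=\det(\dd_sX,X_1,X_2)$. From $\gamma(B)=0$,
$\beta(B)=|B|^2$ and $\gamma(X_2)=b_2$ we get
\begin{equation}\label{alg}
B=h\,DX,\qquad h=\frac{|B|^2}{c\cdot\omega}=\frac{c\cdot\omega}{|DX|^2},\qquad
m=-\frac{b_2}{h},\qquad TX=m\,\frac{X_1\times X_2}{|X_1\times X_2|^2}.
\end{equation}
Since $d(B\cdot dx)=(c_a'-q_a)\,ds\wedge d\theta^a$, the current and the force balance
read
\begin{equation}\label{force}
mJ=(c_1'-q_1)X_2-(c_2'-q_2)X_1,\qquad Dq=\omega\cdot c'+p'/h .
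\end{equation}
We take as unknowns
\[
F=(X_1,X_2,q_1,q_2),\qquad G=(\nabla B)\circ X,\qquad
V=(V^1,V^2,V^3),\quad V^3=Tq-\langle Tq\rangle,
\]
where $G$ is the Cartesian Jacobian matrix of $B$. We group them as
\[
U=(F,G),\qquad W=(F,V),\qquad Z=(F,G,V).
\]
Call a function \emph{admissible} if it is rational in $U$, with coefficients that are
smooth in $s$ and depend only on the profiles, and with a denominator that does not
vanish on the equilibrium. By \eqref{alg}--\eqref{force}, the vectors $B$, $J$, $TX$,
$\nabla s=TX/|TX|^2$ and the tangent basis $X^a$ dual to $X_a$ are admissible
functions of $(s,F)$.

Let $\HH$ denote the quaternions. We regard $F\in\R^8$ as an element of $\HH^2$ and
each column of $G$ as a pure quaternion, so that $U\in\HH^5$.

\begin{lemma}\label{l:system}
There are admissible functions $\mathfrak a,\mathfrak b,\mathfrak c$ such that, in
every Boozer chart,
\begin{equation}\label{S}
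DW=\mathfrak a(s,U),\qquad
(\dd_s+V^a\dd_a+E^a\dd_a)U=\mathfrak b(s,U)\nt W+\mathfrak c(s,U).
\end{equation}
Here $E^a=-(\nabla s\times X^a)/|\nabla s|^2$ are two linearly independent pure
quaternions, acting by left multiplication.
\end{lemma}

\begin{proof}
By \eqref{alg}--\eqref{force}, $DX$ and $Dq$ are functions of $(s,B)$. Since
$\dd_aB=GX_a$ and $TB=G\,TX$, their derivatives along $\dd_a$ and $T$ are admissible.
In particular $DX_a=\dd_aDX$ and $Dq_a=\dd_aDq$ are admissible, and then so is
$D(TX)$, by the chain rule. We have $[D,T]=(DV^a-(\omega^a)')\dd_a$. Applied to $X$
and to $q$, this gives
\[
DV^a=(\omega^a)'+X^a\cdot(DTX-TDX),\qquad
DV^3=TDq+(DV^a-(\omega^a)')q_a .
\]
The first equation in \eqref{S} follows.

Next, $[\dd_a,T]=(\dd_aV^b)\dd_b$ gives
\begin{equation}\label{TF}
TX_a=\dd_a(TX)-(\dd_aV^b)X_b,\qquad Tq_a=\dd_aV^3-(\dd_aV^b)q_b .
\end{equation}
The right-hand sides are linear in $\nt W$ with admissible coefficients. So is
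$E^a\dd_aF$, which we add to both sides to obtain the equation for $F$.

The Cartesian gradient is $\nabla=(\nabla s)T+X^a\dd_a$. By \eqref{force} and
\eqref{TF}, $\nabla J$ is affine in $\nt W$ with admissible coefficients. The column
$G_j=\dd B/\dd x_j$ has zero divergence, and its curl is $\dd J/\dd x_j$. In
quaternion notation,
\[
(\nabla s)\,TG_j+X^a\,\dd_aG_j=\dd J/\dd x_j .
\]
Left multiplication by $(\nabla s)^{-1}$ gives the equation for $G$.
\end{proof}

We use lower-case letters $u=(f,g)$, $w=(f,v)$, $\zeta=(f,g,v)$ for variations of
$U,W,Z$. Let $\PP=\dd_s+V^a\dd_a+E^a\dd_a$, with coefficients evaluated on a given
equilibrium. The linearization of \eqref{S}, with sources $r_1,r_2$, has the form
\begin{equation}\label{L}
Dw=A_0u+r_1,\qquad \PP u=A_1u+A_2v+A_3\nt w+r_2 ,
\end{equation}
where the $A_i$ are smooth matrix functions of $(s,\theta)$. Suppose that two
equilibria have the same profiles and that $U=\tilde U$ at $s=0$. By the mean value
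formula, $Z-\tilde Z$ also solves a system of the form \eqref{L} for small $|s|$, with
$r_1=r_2=0$. For normalized charts we have in addition $\langle v\rangle=0$.

\begin{lemma}\label{l:contact}
Under the hypotheses of Theorem~\ref{t:cauchy}, where $S=S_0$ may now also be a
boundary surface, the two equilibria have normalized charts such that $X-\tilde X$ is
flat at $s=0$.
\end{lemma}

\begin{proof}
(a) The function $B\cdot\nabla\tilde s$ is flat on $S$, hence so is
$D(\tilde s\circ X)$. For $k\in\Z^2\setminus\{0\}$, the function $k\cdot\omega(s)$
vanishes at most to first order at $0$. Thus the $k$-th Fourier coefficient of
$\tilde s\circ X$ is flat. It follows that $\tilde s-\psi(s)$ is flat, where
$\psi=\langle\tilde s\circ X\rangle$ satisfies $\psi(0)=0$ and $\psi'(0)\neq0$.
Comparing periods, we find that $\tilde\iota(\psi(s))-\iota(s)$ is flat. Since
$\tilde\iota=\iota$, \eqref{D} shows that $\psi(s)-s$ is flat. So $(B,s)$ and
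$(\tilde B,\tilde s)$ agree to infinite order on $S$. Use the flows of $T$ and
$\tilde T$ to identify the nearby surfaces with $S$. These flows agree to infinite
order at $s=0$, and so do the pulled-back forms $\beta,\gamma$. The normalized angles
are obtained from them by integration, and the claim follows.

(b) On $S$ we have $\tilde\beta=\beta$ and $\tilde\gamma=\mu\gamma$ for a function
$\mu$. Both $\gamma$ and $\tilde\gamma$ are closed, so $\mu$ is constant along field
lines, hence constant. Equality of the periods gives $\mu=1$. We may thus take
$X=\tilde X$ at $s=0$. By \eqref{force}, $D(q-\tilde q)=0$ on $S$, so $F=\tilde F$ and
$J=\tilde J$ there. On $S$ the matrix $G-\tilde G$ is then symmetric and trace-free,
and it annihilates the tangent plane. Hence it is zero.

The difference $\zeta=Z-\tilde Z$ therefore solves \eqref{L} without sources, and
$u=O(s)$. Suppose that $u=O(s^j)$ with $j\ge1$. Then $Dw=O(s^j)$. Since
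$k\cdot\omega(0)\ne0$ for $k\neq0$, the Taylor coefficients of $w$ of order less than
$j$ do not depend on $\theta$. Thus $\nt w=O(s^j)$, and $v=O(s^j)$ because
$\langle v\rangle=0$. The second equation in \eqref{L} gives $\dd_su=O(s^j)$, so
$u=O(s^{j+1})$. By induction $\zeta$ is flat. We conclude with the identity
\begin{equation}\label{Xs}
\dd_sX=TX-V^aX_a ,
\end{equation}
whose right-hand side is a function of $(s,Z)$.
\end{proof}

\subsection{Linear estimates}\label{ss:est}

On $\R\times\T^2$ let $(\varsigma,k)$ be the Fourier variables dual to $(s,\theta)$.
For a parameter $\tau\ge1$, let $\Lambda$ be the Fourier multiplier with symbol
$\lambda=\tau+|k|+|\varsigma|$, and put $\|f\|_n=\|\Lambda^nf\|_{L^2}$. We shall choose
a large integer $N\ge3$. Constants denoted $C$ are \emph{independent of $N$}, of $\tau$,
and of the width of the supports. Constants $C_N$ may depend on $N$.

All coefficients are taken to be smooth on $|s|\le2\delta_0$, with $E^1,E^2$ linearly
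independent there. At a boundary surface we first extend them smoothly across $s=0$.
The functions to be estimated are smooth and supported in $|s|\le\delta_0$. To define a
coefficient $a$ on all of $\R\times\T^2$, we replace $s$ by a compactly supported
smooth function that is equal to $s$ on $[-\delta_0,\delta_0]$ and is bounded by
$2\delta_0$. The Fourier transform of $a$ is then a measure with finite moments of all
orders.

Fix $\pi_0\in C_c^\infty(\R^2;[0,1])$, equal to $1$ for $|k|\le1$ and to $0$ for
$|k|\ge2$. Let $\Pi$ be the multiplier $\pi_0(k/\varepsilon\tau)$, where
$\varepsilon>0$ will be fixed in Lemma~\ref{l:ell}. Since $\lambda\ge\tau\ge1$ is
Lipschitz, any two frequencies $\xi,\xi'$ satisfy
\[
|\lambda(\xi)^n-\lambda(\xi')^n|\le C_n(1+|\xi-\xi'|)^n\lambda(\xi')^{n-1}.
\]
The symbol of $\Pi$ has Lipschitz constant $O(1/\tau)$. Young's inequality therefore
gives
\begin{equation}\label{comm}
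\|[\Lambda^n,a]f\|_0\le C_n\|f\|_{n-1},\qquad
\|[\Lambda^n\Pi,a]f\|_0\le C_n\tau^{-1}\|f\|_n .
\end{equation}
We work in one of two regimes:
\begin{itemize}
\item[(R1)] $\tau=1$, and supports lie in $|s|\le\delta$, with $\delta$ small depending on $N$;
\item[(R2)] $\tau$ is large depending on $N$.
\end{itemize}
In (R1), Poincar\'e's inequality gives $\|f\|_{n-1}\le C_n\delta\|f\|_n$. In (R2),
$\|f\|_{n-1}\le\tau^{-1}\|f\|_n$. Terms of lower order can thus be absorbed in both
regimes. In particular, \eqref{comm} gives
\begin{equation}\label{mult}
\|af\|_n\le(1+\sup|a|)\|f\|_n,\qquad n=N-1,\ N .
\end{equation}

The next lemma is the only estimate that uses the shear.

\begin{lemma}\label{l:hardy}
In either regime, $\ \|\nt w\|_{N-1}\le \dfrac CN\,\|Dw\|_N$.
\end{lemma}

\begin{proof}
By \eqref{D}, $\widehat{Dw}=i(k_1+\iota_0k_2)\hat w-k_2\dd_\varsigma\hat w$. The first
coefficient is purely imaginary, and $\hat w\to0$ as $|\varsigma|\to\infty$. Hence
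\[
|k_2\hat w(\pm\varsigma,k)|\le\int_\varsigma^\infty|\widehat{Dw}(\pm\varsigma',k)|\,d\varsigma',
\qquad\varsigma\ge0 .
\]
On each half-line we apply Hardy's inequality
\[
\int_{\lambda_0}^\infty\lambda^{2N-2}\Big(\int_\lambda^\infty y\Big)^2d\lambda
\le\frac1{(N-\frac12)^2}\int_{\lambda_0}^\infty\lambda^{2N}y^2\,d\lambda,
\qquad\lambda_0=\tau+|k| .
\]
Summing over $k$, we get $\|\dd_2w\|_{N-1}\le(N-\frac12)^{-1}\|Dw\|_N$. For
$\dd_1w=Dw-(\iota_0+s)\dd_2w$ we use \eqref{mult}, together with
$\|Dw\|_{N-1}\le N^{-1}\|Dw\|_N$, which holds in both regimes.
\end{proof}

\begin{lemma}\label{l:ell}
In regime (R1),
\begin{equation}\label{ell}
\|u\|_N\le C\|\PP u\|_{N-1}.
\end{equation}
Moreover, after reducing $\delta_0$, there are $L,\varepsilon>0$, with
$4L\delta_0\le1$, all independent of $N$, for which the following holds. Put
$\varphi(s)=s-Ls^2/2$ and
$\PP_\tau=e^{-\tau\varphi}\PP e^{\tau\varphi}=\PP+\tau\varphi'$. Then in regime (R2),
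\begin{equation}\label{carl}
\|u\|_N\le C_N\tau^{1/2}\|\PP_\tau u\|_{N-1},\qquad
\|\Pi u\|_N\le C\|\PP_\tau u\|_{N-1}.
\end{equation}
\end{lemma}

\begin{proof}
Up to a factor $i$, the symbol of $\PP$ is multiplication by the quaternion
$\varsigma+V^ak_a+E^ak_a$, which vanishes only for $(\varsigma,k)=0$. So $\PP$ is
uniformly elliptic, and $\|u\|_1\le C(\|\PP u\|_0+\|u\|_0)$ on $\R\times\T^2$ when
$\tau=1$. Apply this to $\Lambda^{N-1}u$. By \eqref{comm} the commutator is bounded by
$C_N\|u\|_{N-1}$ and is absorbed. This proves \eqref{ell}.

For the first bound in \eqref{carl} we follow Calder\'on's argument. Up to a term of
order zero, $\PP=T_0+A$, where
\[
T_0=\dd_s+V^a\dd_a+\tfrac12(\dd_aV^a),\qquad A=E^a\dd_a+\tfrac12(\dd_aE^a).
\]
The operator $T_0$ is skew-symmetric. The operator $A$ is symmetric, because the $E^a$
act as skew matrices, and it is elliptic on each torus. With $Q=A+\tau\varphi'$,
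\[
\|(T_0+Q)u\|_0^2=\|T_0u\|_0^2+\|Qu\|_0^2+L\tau\|u\|_0^2+([A,T_0]u,u)_{L^2}.
\]
The commutator $[A,T_0]$ is of first order and contains no $s$-derivative. If
$4L\delta_0\le1$, then $\frac12\le\varphi'\le\frac32$ on $|s|\le2\delta_0$, and
$\|\nt u\|_0\le C(\|Qu\|_0+\tau\|u\|_0)$. The commutator term is therefore at most
$\frac12\|Qu\|_0^2+C\tau\|u\|_0^2$ in absolute value, with $C$ independent of $L$. We
fix $L$ large and then reduce $\delta_0$. For large $\tau$ we obtain
\[
\|T_0u\|_0+\|Qu\|_0+\tau^{1/2}\|u\|_0\le C\|\PP_\tau u\|_0,
\qquad\text{hence}\qquad \|u\|_1\le C\tau^{1/2}\|\PP_\tau u\|_0 .
\]
Apply this to $\tau^{N-1-|\alpha|}\dd^\alpha u$ for all $|\alpha|\le N-1$. The
commutators contribute at most
$C_N\tau^{1/2}\|u\|_{N-1}\le C_N\tau^{-1/2}\|u\|_N$, which is absorbed. This gives the
first bound.

For the second bound let $u_1=\Lambda^{N-1}\Pi u$, and extend $\varphi'$ like the other
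coefficients. Pairing $(\dd_s+\tau\varphi')u_1$ with $u_1$, we find
\[
\tau\|u_1\|_0+\|\dd_su_1\|_0\le C\|(\dd_s+\tau\varphi')u_1\|_0 .
\]
Also $\|\nt u_1\|_0\le2\varepsilon\tau\|u_1\|_0$. For a small $\varepsilon$, independent
of $N$, it follows that $\|u_1\|_1\le C\|\PP_\tau u_1\|_0$. By \eqref{comm},
\[
\|\PP_\tau u_1\|_0\le\|\PP_\tau u\|_{N-1}+C_N\tau^{-1}\|u\|_N .
\]
By the first bound, the last term is at most $C_N\tau^{-1/2}\|\PP_\tau u\|_{N-1}$.
\end{proof}

\subsection{Analyticity along the flux surfaces}\label{ss:anal}

Let $\kappa\in\R^2$ and $\dd_\kappa=\kappa^a\dd_a$. We say that $Z$ is \emph{analytic
along $\kappa$} near $S_0$ if its Fourier coefficients in $\theta$ satisfy, for some
$\sigma,\delta>0$,
\begin{equation}\label{decay}
\sum_{k\in\Z^2}e^{2\sigma|\kappa\cdot k|}\int_{I\cap[-\delta,\delta]}|Z_k(s)|^2\,ds<\infty .
\end{equation}
A rotation $\rho$ of $\R^3$ acts on $Z$ by $X_a\mapsto\rho X_a$ and
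$G\mapsto\rho G\rho^{-1}$, and leaves $q_a$ and $V$ unchanged.

\begin{proposition}\label{p:anal}
Let $Z$ come from a normalized chart of a sheared equilibrium.
\begin{itemize}
\item[(i)] If $S_0$ is interior, then $Z$ is analytic along every $\kappa$ near $S_0$.
\item[(ii)] Let $S_0$ be a boundary surface. Suppose that, for a one-parameter group of
rotations $\rho_z$, the function $Z(s,\theta+z\kappa)-\rho_zZ(s,\theta)$ is flat at
$s=0$ for every $z\in\R$. Then $Z$ is analytic along $\kappa$ near $S_0$.
\end{itemize}
\end{proposition}

\begin{proof}
We first estimate the linearization \eqref{L} of \eqref{S} in regime (R1). Put
\[
\mathcal R=\|\nt w\|_{N-1},\qquad
r=\|r_1\|_N+\|r_2\|_{N-1}+\|\langle v\rangle\|_{N-1}.
\]
Then $\|v\|_{N-1}\le\mathcal R+r$. From \eqref{ell} and \eqref{mult}, after absorbing
$\|u\|_{N-1}$, we get $\|u\|_N\le C(\mathcal R+r)$. Lemma~\ref{l:hardy} gives
\[
\mathcal R\le\frac CN\big(\|u\|_N+r\big)\le\frac CN(\mathcal R+r).
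\]
We fix $N$ large, and then $\delta$ small. The result is
\begin{equation}\label{apriori}
\|u\|_N+\|v\|_{N-1}+\|\nt v\|_{N-1}+\|Dw\|_N\le Cr .
\end{equation}

In case (i) let $I_\delta=(-\delta,\delta)$ and $\rho_z=\mathrm{Id}$. In case (ii) let
$I_\delta=(0,\delta)$. Let $\mathcal E$ be the completion of the functions
$\zeta\in C_c^\infty(I_\delta\times\T^2)$ for the norm on the left of \eqref{apriori}.
Let $\mathcal F$ be the Hilbert space $H^N\times H^{N-1}\times H^{N-1}$ on
$I_\delta\times\T^2$. Choose $\chi\in C_c^\infty(-\delta,\delta)$ with $\chi=1$ for
$|s|\le\delta/2$. Write \eqref{S} as $\Sigma(Z)=0$, and define
\[
\Phi(\zeta,z)=\Big(\Sigma\big(\rho_{z\chi(s)}(Z+\zeta)\big),\ \
\langle v\rangle+z\chi'(s)\,(\kappa,0)\Big).
\]
This is a real-analytic map from a neighbourhood of $(0,0)$ in $\mathcal E\times\R$ to
$\mathcal F$. Indeed, $H^N$ and $H^{N-1}$ are Banach algebras, so admissible functions
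of $U$ depend analytically on $U\in H^N$. The first equation of \eqref{S} involves
only $DW$ and $U$, which lie in $H^N$. The second involves only $U$, its first
derivatives, $V$ and $\nt V$, which lie in $H^{N-1}$.

By \eqref{apriori}, $\dd_\zeta\Phi(0,0)$ is injective with closed range. It therefore
has a bounded left inverse $\mathcal L:\mathcal F\to\mathcal E$. By the analytic
implicit function theorem, for small $z$ the equation $\mathcal L\Phi(\zeta,z)=0$ has a
unique small solution, and this solution is analytic in $z$.

Now $X(s,\theta+z\chi(s)\kappa)$ is another Boozer chart of the same equilibrium. Its
unknowns are
\[
Z^z(s,\theta)=Z(s,\theta+z\chi(s)\kappa)-\big(0,0,z\chi'(s)(\kappa,0)\big),
\]
so $\Sigma(Z^z)=0$. Thus $\zeta^z=\rho_{-z\chi}Z^z-Z$ solves $\Phi(\zeta^z,z)=0$. It is
smooth in $(s,\theta,z)$, vanishes for $z=0$, and is flat at both ends of $I_\delta$.
Hence $z\mapsto\zeta^z$ is a continuous curve in $\mathcal E$. By uniqueness it is
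analytic near $z=0$.

Restricting to $|s|\le\delta/2$, we see that $z\mapsto Z(s,\theta+z\kappa)$ is analytic
with values in $L^2$. Therefore $\|\dd_\kappa^jZ\|_{L^2}\le C_0^{j+1}j!$ on this set,
for some $C_0$ and all $j$. This implies \eqref{decay}.
\end{proof}

\subsection{Local uniqueness}\label{ss:uniq}

\begin{proposition}\label{p:uniq}
Let $X,\tilde X$ be normalized charts, defined for small $s\ge0$, of two sheared
equilibria with the same profiles. Assume that $X-\tilde X$ is flat at $s=0$. Assume
also that $Z$ and $\tilde Z$ are analytic near $S_0$ along a vector $\kappa$ that is
linearly independent of $\omega(0)$. Then $X=\tilde X$ for small $s\ge0$.
\end{proposition}

\begin{proof}
Reduce $\delta_0$ so that \eqref{L} and \eqref{decay} hold for $Z-\tilde Z$ on
$[0,\delta_0]$, and so that $\kappa$ and $\omega(s)$ are independent for
$|s|\le2\delta_0$. Let $\chi\in C_c^\infty(-\delta_0,\delta_0)$ be equal to $1$ for
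$|s|\le\delta_0/2$. Extend $Z-\tilde Z$ by zero to $s<0$. The extension is smooth. Put
\[
\zeta=e^{-\tau\varphi}\chi\,(Z-\tilde Z).
\]
Since $D$ commutes with functions of $s$, we have $\langle v\rangle=0$ and
\[
Dw=A_0u,\qquad \PP_\tau u=A_1u+A_2v+A_3\nt w+r_2,\qquad
r_2=e^{-\tau\varphi}\chi'\,(U-\tilde U).
\]
We work in regime (R2), with $\mathcal R=\|\nt w\|_{N-1}$ and $r=\|r_2\|_{N-1}$. By
\eqref{mult},
\[
\|\PP_\tau u\|_{N-1}\le C\big(\|u\|_{N-1}+\mathcal R+r\big).
\]
By \eqref{carl}, $\|u\|_{N-1}\le C_N\tau^{-1/2}\|\PP_\tau u\|_{N-1}$, so this term is
absorbed. Using \eqref{carl} again, we get
\begin{equation}\label{ubound}
\|u\|_{N-1}\le\tau^{-1}\|u\|_N\le C_N\tau^{-1/2}(\mathcal R+r),\qquad
\|\Pi u\|_N\le C(\mathcal R+r).
\end{equation}

For the low tangential frequencies, Lemma~\ref{l:hardy}, \eqref{comm} and
\eqref{ubound} give
\begin{equation}\label{low}
\|\nt\Pi w\|_{N-1}\le\frac CN\|\Pi(A_0u)\|_N
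\le\frac CN\|\Pi u\|_N+\frac{C_N}\tau\|u\|_N
\le\Big(\frac CN+\frac{C_N}{\tau^{1/2}}\Big)(\mathcal R+r).
\end{equation}

For the high frequencies, we write $\dd_1$ and $\dd_2$ as combinations of $D$ and
$\dd_\kappa$ with coefficients smooth in $s$. Let $\Pi_\kappa$ be the projection on the
modes with $|\kappa\cdot k|>\tau/N$. The symbol of $1-\Pi$ is supported in
$|k|\ge\varepsilon\tau$. There we have $|\kappa\cdot k|\le|k|/(\varepsilon N)$, except
on the modes kept by $\Pi_\kappa$. Hence
\begin{equation}\label{high}
\|\nt(1-\Pi)w\|_{N-1}\le C\|Dw\|_{N-1}+\frac CN\mathcal R
+C\|\Pi_\kappa\dd_\kappa w\|_{N-1}.
\end{equation}
The first term on the right is at most $C\|u\|_{N-1}$, which is bounded in
\eqref{ubound}. We add \eqref{low} and \eqref{high} and fix $N$ large. For all large
$\tau$ we obtain
\begin{equation}\label{final}
\mathcal R\le r+C\|\Pi_\kappa\dd_\kappa w\|_{N-1}.
\end{equation}

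Both terms on the right are exponentially small. Since $\varphi$ is increasing,
$r\le C_N\tau^Ne^{-\tau\varphi(\delta_0/2)}$. Next let $w_0=\chi(W-\tilde W)$. By
\eqref{decay}, $\|\Pi_\kappa w_0\|_{L^2}\le Ce^{-\sigma\tau/N}$. Interpolation with the
finite norm $\|w_0\|_{H^{2N}}$ gives $\|\Pi_\kappa w_0\|_{H^N}\le C_Ne^{-\sigma\tau/(2N)}$.
Since $\varphi\ge0$ on the support of $w_0$,
\[
\|\Pi_\kappa\dd_\kappa w\|_{N-1}\le C_N\tau^Ne^{-\sigma\tau/(2N)}.
\]
From \eqref{final}, \eqref{ubound} and $\|v\|_{N-1}\le\mathcal R$, we conclude that
there is $\mu>0$ with
\[
\|e^{-\tau\varphi}\chi\,(Z-\tilde Z)\|_{L^2}\le e^{-\mu\tau}
\qquad\text{for all large }\tau .
\]
Letting $\tau\to\infty$, we find $Z=\tilde Z$ wherever $\chi=1$ and $\varphi<\mu$. By
\eqref{Xs}, $X=\tilde X$ there.
\end{proof}

\subsection{Proofs of Theorems \ref{t:sym} and \ref{t:cauchy} and of Corollary \ref{c:main}}
\label{ss:end}

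\begin{proof}[Proof of Theorem \ref{t:cauchy}]
Take the normalized charts of Lemma~\ref{l:contact}, which are defined on all of
$I\times\T^2$. The set of interior points of $I$ at which $X-\tilde X$ is flat is
nonempty and relatively closed. It is open by Proposition~\ref{p:anal}(i) and
Proposition~\ref{p:uniq}, applied on each side of the surface in question. Hence
$X=\tilde X$ everywhere, and $B=\tilde B$ by \eqref{alg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sym}]
We first show that (b) implies $[K,B]=0$ on $S$. The field $K$ is Killing for the
induced metric of $S$. Since $\beta$ is closed, its Lie derivative along $K$ is
$d(B\cdot K)$. Therefore
\[
0=K\cdot\nabla|B|^2=2B\cdot\nabla(B\cdot K)\qquad\text{on }S .
\]
The field lines are dense, so $B\cdot K$ is constant on $S$. Thus $K$ preserves
$\beta$, and with it $B|_S$.

Let $R_z$ be the flow of $K$, and fix $z$. The field $\tilde B=(R_{-z})_*B$, with label
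$s\circ R_z$, is a sheared equilibrium having $S$ as a flux surface. It has the same
profiles as $B$, because $R_z$ preserves orientation and $R_z|_S$ is isotopic to the
identity. In case (a), $B-\tilde B$ is flat on $S$. In case (b), $B=\tilde B$ on $S$.
If $S$ is interior, Theorem~\ref{t:cauchy} gives $\tilde B=B$ and $s\circ R_z=s$, as
required.

Let now $S=S_0$ be a boundary surface. By Lemma~\ref{l:contact} the two equilibria have
the same forms $d\theta^a$ on $S$. Hence $R_z$ preserves these forms, and
$K|_S=\dd_\kappa$ for a constant vector $\kappa$. By hypothesis, $\kappa$ is independent
of $\omega(0)$. The normalized chart of $\tilde B$ that agrees with $X$ at $s=0$ is
\[
\tilde X(s,\theta)=R_{-z}X(s,\theta+z\kappa),
\]
and $X-\tilde X$ is flat at $s=0$ by Lemma~\ref{l:contact}. This holds for every $z$,
so Proposition~\ref{p:anal}(ii) applies, with $\rho_z$ the linear part of $R_z$. Thus
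$Z$ is analytic along $\kappa$, and so is $\tilde Z=\rho_{-z}Z(s,\theta+z\kappa)$. By
Proposition~\ref{p:uniq}, $X=\tilde X$ for small $s\ge0$. We finish by applying
Theorem~\ref{t:cauchy} at a nearby interior surface.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:main}]
(i) Near an interior surface, \eqref{decay} holds for $\kappa=(1,0)$ and for
$\kappa=(0,1)$. Since $\sup_s|Z_k|^2\le C\|Z_k\|_{L^2}\|Z_k\|_{H^1}$ and $Z$ is smooth,
the coefficients $Z_k(s)$ decay exponentially for each $s$. So $X$, $B\circ X$ and $G$
are analytic in $\theta$, and so is $[K,B]\circ X$. It follows that $[K,B]$ vanishes on
an open band of flux surfaces. In this band $K\cdot\nabla s$ is a first integral of
$B$, hence a function of $s$. The flux of $K$ through a closed surface in $\R^3$ is
zero, so $K\cdot\nabla s=0$ in the band. Theorem~\ref{t:sym}(a) now applies.

(ii) The generator of the rotations has closed orbits, so it is not everywhere parallel
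to $B$ on an irrational surface. Theorem~\ref{t:sym}(b) applies.

(iii) On the given surface, $R^*\gamma$ is closed and annihilates $B$. As in the proof
of Lemma~\ref{l:contact}(b), it is a constant multiple of $\gamma$. So $\omega$ is an
eigenvector of the integer matrix by which $R$ acts on cycles. The eigenvalue is
$\epsilon$, because $R^*\beta=\epsilon\beta$ and $c\cdot\omega\neq0$. Since $\omega$
has irrational slope, this matrix is $\epsilon\,\mathrm{Id}$. Thus $R$ preserves the
orientation of the surface. It also preserves the bounded side, so it preserves the
orientation of $\R^3$. Consequently $\epsilon R_*B$, with label $s\circ R^{-1}$, has
the same profiles as $B$. Theorem~\ref{t:cauchy}(b) applies.
\end{proof}

\subsection{Proof of Theorem \ref{t:ex}}\label{ss:ex}

We use the classical reduction of \eqref{mhs} under helical symmetry \cite{JOKF}. In
cylindrical coordinates $(r,\vartheta,z)$, put
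\[
x=r-1,\qquad t=\vartheta-z,\qquad \xi=\dd_\vartheta+\dd_z,\qquad
\alpha=|\xi|^{-2}=(1+r^2)^{-1}.
\]
One has $\curl(\alpha\xi)=2\alpha^2\xi$. For functions $\psi$ and $H$ of $(x,t)$, the
field $B=\alpha(\xi\times\nabla\psi+H\xi)$ is divergence-free, and
\[
J=\big(\dive(\alpha\nabla\psi)+2\alpha^2H\big)\xi-\alpha\,\xi\times\nabla H .
\]
Take $n=2$ in case (i) and $n=1$ in case (ii). We look for a label $s(x,t)$, and set
\[
\psi=\Psi(s)=\frac{s^{n+1}}{n+1},\qquad H=1-A s,
\]
where $A$ is a large constant. The force balance holds if
\begin{equation}\label{GS}
\mathcal N[s]:=s^n\big(\dive(\alpha s^n\nabla s)+2\alpha^2H(s)\big)
+\alpha H(s)H'(s)+p'(s)=0 .
\end{equation}
Introduce the smooth function of two variables
\[
\mathcal G(s,x)=s^{2n}\dive(\alpha\nabla x)+n\alpha s^{2n-1}+2\alpha^2s^nH(s)+\alpha H(s)H'(s),
\]
and choose $p'(s)=-\mathcal G(s,s)$. Then $p'(0)=A/2$. For $s=x+y$ we have
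\[
\mathcal N[x+y]=s^{2n}\dive(\alpha\nabla y)+n\alpha s^{2n-1}\big(2\dd_xy+|\nabla y|^2\big)
-e(s,x)\,y,
\]
where $e$ is smooth and $e(0,0)=\dd_x\mathcal G(0,0)=A/2$. In particular $s=x$ is a
solution, and it is invariant under $K=\dd_\vartheta$. We use it for $x\le0$. Its
transform is
\begin{equation}\label{iotaex}
\iota=\frac{B\cdot\nabla\vartheta}{B\cdot\nabla z}=\frac{H+s^n/r}{H-rs^n}
=1+2s^n+O(s^{n+1}).
\end{equation}

For $x>0$ we construct another solution. In case (i) let $Y(x)=e^{-1/x}$ and $d=1$. In
case (ii) let $Y(x)=x^{j+2}$ and $d=(j+2)(j+3)$. Direct substitution gives
\[
\mathcal N[x\pm Y]=\pm\tfrac12\big(d-A+o(1)\big)Y\qquad(x\to0^+).
\]
Fix $A>d$. Where $s>0$, equation \eqref{GS} is a semilinear elliptic equation in
$(x,t)$,
\begin{equation}\label{semi}
\dive(\alpha\nabla\psi)+\mathfrak g(\psi,x)=0,\qquad
\mathfrak g=s^{-n}\big(2\alpha^2s^nH+\alpha HH'+p'\big).
\end{equation}
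For small $\delta$, the functions $\Psi(x-Y)<\Psi(x+Y)$ are a subsolution and a
supersolution on $0<x\le\delta$. By monotone iteration \cite{Sat}, for each
$\delta'\in(0,\delta)$ there is a solution between them on $\delta'\le x\le\delta$,
periodic in $t$, with boundary values $\Psi(\delta')$ and
$\Psi(\delta+Y(\delta)\cos t)$. By elliptic estimates, a subsequence converges as
$\delta'\to0$. The limit is a smooth solution on $0<x\le\delta$ with $|s-x|\le Y$, and
it is not constant on $x=\delta$.

To bound its derivatives, take a disc of radius $x_0^n/2$ centred at a point with small
$x=x_0$, and rescale it to unit size. On this disc $Y$ is comparable to $Y(x_0)$. The
function $\phi=x_0^{-n-1}(\psi-\Psi(x))$ is $O(Y(x_0)/x_0)$. It solves a uniformly
elliptic equation whose right-hand side is a fixed multiple of
\[
x_0^{n-1}\big[\mathfrak g(\Psi(x),x)-\mathfrak g(\Psi(x)+x_0^{n+1}\phi,x)\big].
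\]
This expression vanishes for $\phi=0$. Its derivatives with respect to $\phi$ and the
rescaled variables are bounded uniformly in $x_0$, because $s^n\mathfrak g$ is a smooth
function of $(s,x)$ that vanishes at $(0,0)$. Interior estimates therefore bound every
rescaled derivative of $\phi$ by a multiple of $Y(x_0)/x_0$. In the original variables,
\[
|\nabla^i(s-x)|\le C_i\,x^{-ni}\,Y(x),\qquad i\ge0 .
\]
The two solutions thus join to give a label $s$ that is $C^\infty$ in case (i) and
$C^{j+1}$ in case (ii). Near $x=0$ its level sets are nested tori, and $B\neq0$. The
transform is $C^\infty$ in case (i) and at least $C^1$ in case (ii), so it has the
stated properties by \eqref{iotaex}.

Finally, $\dd_t\psi$ solves the linearization of \eqref{semi} on $0<x<\delta$ and is
not identically zero. By elliptic unique continuation \cite[Theorem 17.2.6]{Hor}, it
vanishes on no open subset of this region. If $[K,B]$ vanished near $S_0$, the identity
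$\nabla\psi=B\times\xi$ would make $\dd_t\psi$ constant there, hence zero. This
contradiction proves the theorem.\qed

\section{Concluding remarks}\label{s:concl}

A smooth sheared equilibrium with nested surfaces cannot be axisymmetric in one part
only. Equilibria with an axisymmetric wall and a three-dimensional core have been
computed numerically \cite{Coo}. By Corollary~\ref{c:main}(ii), an exact state of this
type that is smooth, has nested surfaces and is sheared throughout must have a
non-axisymmetric field strength on every irrational wall.

The proof uses only finitely many derivatives, but their number depends on the
equilibrium. Theorem~\ref{t:ex}(ii) shows that this cannot be avoided. The example is a
nonlinear version of the power-law solutions of Newcomb's equation at a resonant
surface \cite{New}, whose exponent can be arbitrarily large.

Several questions remain open. The examples of Theorem~\ref{t:ex} lie in a periodic
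cylinder, and we have not constructed toroidal counterparts in $\R^3$. Both
Theorem~\ref{t:ex}(i) and Rudolph's example break the symmetry at a rational surface;
we do not know whether it can break at an irrational surface where the shear vanishes.
Finally, Theorem~\ref{t:cauchy} assumes that all the profiles agree, which is automatic
in applications to symmetry. For the reconstruction of equilibria it would be useful to
prescribe only the pressure and the transform as functions of the toroidal flux.

\end{document}
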